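\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}

\title{Singularities of correspondence scrolls}
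\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J40. Secondary: 13H10; 14B05; 14L30; 14M10}
\keywords{Correspondence scroll; singular locus; projective bundle; local complete intersection; Veronese subring; torus action.}

\begin{document}

\begin{abstract}
We determine the singular locus of the correspondence scroll $C(Z;\bfb)$ for every correspondence $Z$ and every $\bfb$, in any characteristic. Unless $\bfb=(1,1)$, the nonsingular scrolls are projective bundles of direct sums of vector bundles. We also characterize the scrolls that are local complete intersections for all $\bfb$, and we extend the classification to torus actions with the least possible number of fixed components.
\end{abstract}

\maketitle

\section{Introduction}

We study the singularities of the \emph{correspondence scrolls} of Eisenbud and Sammartano \cite{ES}, a class of projective schemes that grew out of the work \cite{EiSc} on K3 carpets. The scroll $C(Z;\bfb)$ is attached to a subscheme $Z\subseteq \P(V_1)\times\cdots\times\P(V_n)$ and a vector $\bfb=(b_1,\dots,b_n)$ of positive integers. For reduced $Z$, place the Veronese varieties $\nu_{b_i}(\P(V_i))$ in independent linear spaces. The scroll is then swept out by the spans of $\nu_{b_1}(p_1),\dots,\nu_{b_n}(p_n)$ as $(p_1,\dots,p_n)$ moves in $Z$.

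When all $b_i\geq 2$, it is shown in \cite[Theorem 4.2]{ES} that $C(Z;\bfb)$ is nonsingular exactly when $Z$ is nonsingular and embeds in each factor. This leaves open the vectors $\bfb$ with an entry equal to $1$, for which the projections of $Z$ may have fibers of positive dimension.

In this paper we remove the hypothesis on $\bfb$. We find the singular locus of $C(Z;\bfb)$ for all $Z$ and $\bfb$ (Theorem~\ref{ThmLocal}). Our main result, Theorem~\ref{ThmMain}, says that for connected $Z$ and $\bfb\neq(1,1)$ the scroll is nonsingular if and only if it is one of the projective bundles of Example~\ref{ExBundle}. For $\bfb=(1,1)$ it is nonsingular if and only if $Z$ is nonsingular and both projections of $Z$ are bundles of linear spaces.

We strengthen this in three ways. For $n\geq 3$, the projective bundle survives as a resolution, an isomorphism over the nonsingular locus, as long as the singular locus has dimension at most $n-4$ (Theorem~\ref{ThmSmall}). We characterize the scrolls with all $b_i\geq3$ that are local complete intersections; for $n\geq 3$ they come from fiber products of covers of degree at most two (Theorem~\ref{ThmLci}). Finally, the embedding can be dispensed with: if a torus of dimension $n-1\geq 2$ acts faithfully on a nonsingular projective variety with only $n$ fixed components, then the variety is a smooth family of projective spaces (Theorem~\ref{ThmTorus}). The numerical bounds in all three statements are sharp.

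The closest earlier work besides \cite{ES} concerns $\bfb=(1,1)$. Over $\mathbb C$, Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite[Section 4]{ORSW} relate $\mathbb C^*$-actions of bandwidth one on manifolds of Picard number one, which they call \emph{drums}, to manifolds with two projective bundle structures. Our criterion for $\bfb=(1,1)$ is a form of their result that is valid for any Picard number and characteristic. In this one case we give a criterion and not a list. Manifolds with two bundle structures are studied in \cite{Ka,ORS}, and the \emph{roofs} among them, whose two fibers have equal dimension, are classified in \cite{RZ}.

Our local analysis of nonsingularity is a graded version of the theorem of Bia{\l}ynicki-Birula \cite{BB}. The principal new point is a global rigidity that begins with three factors (Proposition~\ref{PropRigid}). It has a combinatorial precedent in the theorem of Terai and Yoshida \cite{TY} that a connected simplicial complex of dimension at least two that is locally a complete intersection is a complete intersection. For circle actions with two fixed components see \cite{LT}.

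We work over an algebraically closed field $\Bbbk$ of arbitrary characteristic, and write $\P(V)=\Proj\Sym V$. Points are closed points unless we say otherwise.

\begin{definition}[\cite{ES}]
A \emph{correspondence} is a nonempty closed subscheme $Z\subseteq\prod_{i=1}^n\P(V_i)$. Let $R=\bigoplus_{\bfd\in\N^n}R_\bfd$, where $R_\bfd$ is the image of $\bigotimes_i\Sym^{d_i}V_i$ in $H^0(Z,\cO_Z(\bfd))$. For a multigraded algebra $D$, let $D^{(\bfb)}$ be the algebra whose part of degree $(d_i)$ is the part of $D$ of degree $(b_id_i)$. The \emph{correspondence scroll} is
$$
C(Z;\bfb)=\Proj R^{(\bfb)}\subseteq \P\Big(\bigoplus_i\Sym^{b_i}V_i\Big),
$$
where $\Proj$ refers to the total degree.
\end{definition}

Ideals with irrelevant components are also allowed in \cite{ES}. They give no further connected nonsingular schemes; see Remark~\ref{RemComponents}.

\begin{example}[Projective bundles]\label{ExBundle}
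Let $Y$ be a nonsingular projective variety. For each $i$ let $E_i\neq0$ be a locally free quotient of $V_i\otimes\cO_Y$ such that $\P(E_i)\to\P(V_i)$ is a closed embedding, and suppose that $E_i$ has rank one whenever $b_i\geq2$. If
$$
Z=\P(E_1)\times_Y\cdots\times_Y\P(E_n),\quad\text{then}\quad C(Z;\bfb)\cong\P\Big(\bigoplus_i\Sym^{b_i}E_i\Big)
$$
by Lemma~\ref{LemPhi}. The nonsingular scrolls of \cite[Theorem 4.2]{ES} are those in which every $E_i$ is a line bundle.
\end{example}

\begin{example}[Quadrics]\label{ExQuadric}
Let $Z\subset\P^a\times\P^a$ be the divisor $\sum x_ky_k=0$, with $a\geq2$. Then $C(Z;(1,1))$ is a nonsingular quadric of dimension $2a$. It has Picard number one and is not a projective space, so it does not arise from Example~\ref{ExBundle}. Thus $\bfb=(1,1)$ is a true exception.
\end{example}

\section{Local equations}

Until Section~\ref{SecTorus} we write $X=C(Z;\bfb)$. For a nonempty subset $\Lambda$ of $[n]=\{1,\dots,n\}$, let $Z_\Lambda$ be the scheme-theoretic image of $Z$ in $\prod_{i\in\Lambda}\P(V_i)$, and let $\pi_\Lambda:Z\to Z_\Lambda$ be the projection. We write $Z_i$, $Z_{ij}$ and $Z_{\hat\imath}$ when $\Lambda$ is $\{i\}$, $\{i,j\}$ and $[n]\setminus\{i\}$.

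The \emph{support} of a point $x\in X$ is the set $\Lambda$ of those $i$ for which some element of $\Sym^{b_i}V_i$ is nonzero at $x$. For $i\in\Lambda$, the projection of $x$ to $\P(\Sym^{b_i}V_i)$ has the form $\nu_{b_i}(p_i)$. We call $p=(p_i)_{i\in\Lambda}$ the \emph{foot} of $x$.

Fix $\Lambda$. For $\bfd\in\N^{[n]\setminus\Lambda}$, let $\cB_\bfd\subseteq\pi_{\Lambda*}\cO_Z(\bfd)$ be the $\cO_{Z_\Lambda}$-submodule generated by the forms of multidegree $\bfd$. The algebra $\cB=\bigoplus\cB_\bfd$ is generated over $\cB_0=\cO_{Z_\Lambda}$ in the unit degrees $\bfe_j$, $j\notin\Lambda$. The scheme $Z$ is the multigraded $\Proj$ of $\cB$, and also of $\cB^{(\bfb)}$.

\begin{lemma}\label{LemChart}
The open subset of $X$ where the support contains $\Lambda$ projects to $Z_\Lambda$, and locally over $Z_\Lambda$ it is isomorphic to
$$
\Gm^{|\Lambda|-1}\times\Spec\cB^{(\bfb)}.
$$
The points with support exactly $\Lambda$ are those at which all homogeneous elements of $\cB^{(\bfb)}$ of nonzero degree vanish.
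\end{lemma}

\begin{proof}
Choose $s_i\in V_i$ for $i\in\Lambda$, and let $U\subseteq Z_\Lambda$ be the affine open set where no $s_i$ vanishes. A form vanishes on $\pi_\Lambda^{-1}(U)$ if and only if it is killed in $R$ by a power of $\prod s_i$. Hence the part of $R[s_i^{-1}:i\in\Lambda]$ of degree zero in the directions $i\in\Lambda$ is $\cB(U)$, and
$$
R^{(\bfb)}[s_i^{-b_i}:i\in\Lambda]=\cB(U)^{(\bfb)}[s_i^{\pm b_i}:i\in\Lambda]
$$
is a Laurent polynomial ring. Its part of total degree zero is obtained by setting one of the $s_i^{b_i}$ equal to $1$. The last assertion holds because $\cB^{(\bfb)}$ is generated by the spaces $\Sym^{b_j}V_j$ with $j\notin\Lambda$.
\end{proof}

Given $x$ with support $\Lambda$ and foot $p$, we write
$$
S=\cO_{Z_\Lambda,p},\qquad B=\cB_p.
$$
By the lemma, $X$ is nonsingular, or a local complete intersection, at $x$ if and only if $B^{(\bfb)}$ has the same property at its homogeneous maximal ideal. We will use the following standard fact.

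\begin{lemma}\label{LemGraded}
Let $S$ be a local ring essentially of finite type over $\Bbbk$. Let $D$ be a finitely generated $\N^t$-graded algebra with $D_0=S$ and homogeneous maximal ideal $\MM$. Let $S[z]\to D$ be given by a minimal set of homogeneous generators.
\begin{enumerate}
\item $D_\MM$ is regular if and only if $S$ is regular and $D=S[z]$.
\item If $D_\MM$ is a complete intersection, then so is $S$, and the kernel of $S[z]\to D$ is generated by a regular sequence of homogeneous elements of nonzero degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=Q/\mathfrak a$ with $Q$ regular local and $\mathfrak a\subseteq\mathfrak m_Q^2$, and write $D=Q[z]/J$. Then $J_0=\mathfrak a$, and by minimality $J\subseteq\mathfrak N^2$, where $\mathfrak N=(\mathfrak m_Q,z)$. A graded module vanishes if its localization at $\mathfrak N$ does. So $D_\MM$ is regular if and only if $J=0$, which is (1). In case (2), minimal homogeneous generators of $J$ form a regular sequence in any order, first in $Q[z]_{\mathfrak N}$ and therefore in $Q[z]$. Those of degree zero generate $\mathfrak a$, and the others give the required sequence.
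\end{proof}

\section{Fiber products}

The local conditions that we will meet all say that a projection of $Z$ is a fiber product. In this section we show that, with at least three factors, such conditions force $Z$ to be a fiber product over a single base.

\begin{definition}
We say that $Z$ \emph{splits} over an open set $U\subseteq Z_\Lambda$ if $\pi_\Lambda^{-1}(U)$ is the fiber product over $U$ of closed subschemes of $U\times\P(V_j)$, $j\notin\Lambda$, that are flat over $U$. These subschemes are the \emph{factors}.
\end{definition}

Since $\pi_\Lambda$ is surjective, the factors are faithfully flat over $U$. They are therefore the restrictions of the schemes $Z_{\Lambda\cup\{j\}}$ to $U$, and splitting is a local condition on $Z_\Lambda$. For the same reason, if $Z$ splits over $Z_i$ and $i\in\Lambda$, then $Z_\Lambda$ is the fiber product of the $Z_{ij}$ with $j\in\Lambda\setminus\{i\}$, and $Z$ splits over $Z_\Lambda$.

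\begin{prop}\label{PropRigid}
Let $n\geq3$, and suppose that $Z$ splits over $Z_\Lambda$ whenever $|\Lambda|=n-2$. Then there are a projective scheme $Y$ and closed subschemes $W_i\subseteq Y\times\P(V_i)$, faithfully flat over $Y$, with the following properties, where $W_\Lambda$ is the fiber product over $Y$ of the $W_i$ with $i\in\Lambda$.
\begin{enumerate}
\item $W=W_{[n]}$ projects isomorphically onto $Z$.
\item The fibers of $W_j\to Y$ are the fibers of $Z\to Z_{\hat\jmath}$, as subschemes of $\P(V_j)$.
\item For any $\Lambda$, if $Z$ splits over $U\subseteq Z_\Lambda$, then $W_\Lambda\to Z_\Lambda$ is an isomorphism over $U$.
\end{enumerate}
In particular, if $Z$ splits over every $Z_i$, then $Z=Z_1\times_Y\cdots\times_YZ_n$ for faithfully flat maps $Z_i\to Y$.
\end{prop}

\begin{proof}
For $i\neq j$ and $\Lambda=[n]\setminus\{i,j\}$, the family $Z\to Z_{\hat\jmath}$ of subschemes of $\P(V_j)$ is the pullback of the flat family $Z_{\Lambda\cup\{j\}}\to Z_\Lambda$. It therefore defines a morphism
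$$
\gamma_j:Z\longrightarrow Z_{\hat\jmath}\longrightarrow\Hilb\P(V_j)
$$
that factors through $Z_\Lambda$, and hence through $Z_{\hat\imath}$. Thus $\gamma=(\gamma_1,\dots,\gamma_n)$ factors through \emph{every} $Z_{\hat\imath}$. Let $Y$ be the scheme-theoretic image of $\gamma$, and let $W_j$ be the pullback to $Y$ of the $j$-th universal family. As $Z\to Y$ is surjective, (2) holds and $W_j\to Y$ is faithfully flat. The graph of $\gamma$ identifies $Z$ with a closed subscheme of $W$.

In the rest of the proof, points take values in an arbitrary $\Bbbk$-scheme. Let $(y,p_1,\dots,p_n)$ be a point of $Z\subseteq W$, and replace $p_i$ by any $p_i'$ such that $(y,p_i')$ is a point of $W_i$. The new tuple $p'$ lies in $Z$ by the definition of $\gamma_i$, and $\gamma(p')=y$ because $\gamma$ factors through $Z_{\hat\imath}$. So we obtain another point of $Z\subseteq W$. Replacing the coordinates one after another, we see that the second projection $Z\times_YW\to W$ factors through $Z$. But this projection is a flat base change of the proper, schematically dominant map $Z\to Y$, so it is schematically dominant. Hence $Z=W$, which is (1).

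Suppose that $Z$ splits over $U$. Two points of $\pi_\Lambda^{-1}(U)$ with the same image in $U$ can be joined inside $Z$ by changing one coordinate at a time, so they have the same image under $\gamma$. By faithfully flat descent, $\gamma$ induces a morphism $U\to Y$. Since $Z=W\to W_\Lambda$ is faithfully flat, $W_\Lambda$ is the scheme-theoretic image of $Z$ in $Y\times Z_\Lambda$. Over $U$ this image is the graph of $U\to Y$, which proves (3).
\end{proof}

\section{Nonsingularity}

A closed subscheme of $U\times\P(V)$ is a \emph{linear bundle} over $U$ if it is $\P(F)$ for a locally free quotient $F$ of $V\otimes\cO_U$ of everywhere positive rank. Equivalently, it is flat over $U$ and its fibers are nonempty linear spaces. We begin by describing the singular locus.

\begin{thm}\label{ThmLocal}
Let $Z$ and $\bfb$ be arbitrary, and let $x\in X=C(Z;\bfb)$ have support $\Lambda$ and foot $p$. The following conditions are equivalent:
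\begin{enumerate}
\item $X$ is nonsingular at $x$.
\item $Z_\Lambda$ is nonsingular at $p$, and $Z$ splits over a neighborhood of $p$ into linear bundles $\P(F_j)$, $j\notin\Lambda$, where $F_j$ has rank one whenever $b_j\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf 2) $\Rightarrow$ 1)} Near $p$ we have $\pi_{\Lambda*}\cO_Z(\bfd)=\bigotimes_j\Sym^{d_j}F_j$, and this sheaf is generated by forms. Thus $\cB=\bigotimes_j\Sym F_j$. By the condition on the ranks, $B^{(\bfb)}$ is a polynomial ring over the regular ring $S$.

{\bf 1) $\Rightarrow$ 2)} By Lemmas~\ref{LemChart} and \ref{LemGraded}, the ring $S$ is regular and $B^{(\bfb)}=\bigotimes_j\Sym G_j$, where $G_j=B_{b_j\bfe_j}$ is a free $S$-module. So over a neighborhood $U$ of $p$, the Veronese maps identify $Z$ with a fiber product of linear bundles $\P(G_j)\subseteq U\times\P(\Sym^{b_j}V_j)$, each contained in $U\times\nu_{b_j}(\P(V_j))$. If $b_j=1$, take $F_j=G_j$. If $b_j\geq2$, the Veronese variety contains no line, so $G_j$ has rank one. The factor is then the graph of a morphism $U\to\P(V_j)$, which is $\P(F_j)$ for an invertible quotient $F_j$.
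\end{proof}

To pass to global statements we compare $X$ with a projective bundle.

\begin{lemma}\label{LemPhi}
Let $W_i=\P(E_i)\subseteq Y\times\P(V_i)$ be linear bundles over a projective scheme $Y$, with $E_i$ of rank one whenever $b_i\geq2$. Suppose that their fiber product projects isomorphically onto $Z$. Then there is a natural surjective morphism
$$
\varphi:\P\Big(\bigoplus_i\Sym^{b_i}E_i\Big)\longrightarrow X.
$$
If $x$ has support $\Lambda$ and $W_\Lambda\to Z_\Lambda$ is an isomorphism over a neighborhood of the foot of $x$, then $\varphi$ is an isomorphism over a neighborhood of $x$.
\end{lemma}

\begin{proof}
Put $G_i=\Sym^{b_i}E_i$, a quotient of $\Sym^{b_i}V_i\otimes\cO_Y$. These quotients define a morphism $\varphi$ to the ambient space of $X$. By the condition on the ranks, $\P(G_i)=\P(E_i)$ and
$$
H^0\Big(Y,\bigotimes_i\Sym^{d_i}G_i\Big)=H^0\big(Z,\cO_Z(b_1d_1,\dots,b_nd_n)\big).
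$$
So the image of $\varphi$ has homogeneous coordinate ring $R^{(\bfb)}$.

Take a chart as in Lemma~\ref{LemChart} over a small neighborhood $U$ of the foot, and let $U'$ be the preimage of $U$ in $W_\Lambda$. The preimage of the chart under $\varphi$ is $\Gm^{|\Lambda|-1}\times\Spec_{U'}\bigotimes_{j\notin\Lambda}\Sym G_j$. If $U'\cong U$, then $Z$ splits over $U$ with factors the pullbacks of the $\P(E_j)$. Hence $\cB^{(\bfb)}=\bigotimes_{j\notin\Lambda}\Sym G_j$ on $U$, and $\varphi$ is an isomorphism over the chart.
\end{proof}

In the next statement the empty set has dimension $-1$.

\begin{thm}\label{ThmSmall}
Suppose that $n\geq3$ and $\dim\Sing X\leq n-4$. Then there are $Y$ and $E_1,\dots,E_n$ as in Lemma~\ref{LemPhi}, with $Y$ nonsingular, such that
$$
\varphi:\P\Big(\bigoplus_i\Sym^{b_i}E_i\Big)\longrightarrow X
$$
is an isomorphism over the whole nonsingular locus of $X$.
\end{thm}

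\begin{proof}
By Lemma~\ref{LemChart}, the points with support $\Lambda$ and a given foot $p\in Z_\Lambda$ form a torus of dimension $|\Lambda|-1$, and either all or none of them are singular. So none are singular when $|\Lambda|\geq n-2$. By Theorem~\ref{ThmLocal}, the scheme $Z$ is nonsingular and satisfies the hypothesis of Proposition~\ref{PropRigid}. Moreover the fibers of $Z\to Z_{\hat\jmath}$ are linear spaces, and are points if $b_j\geq2$.

Take $Y$ and $W_i$ from that proposition. By part (2) the $W_i$ are linear bundles $\P(E_i)$ with the required ranks. The map $Z\to Y$ is smooth and surjective, so $Y$ is nonsingular. If $x$ is any nonsingular point of $X$, then $Z$ splits near the foot of $x$ by Theorem~\ref{ThmLocal}. Proposition~\ref{PropRigid}(3) and Lemma~\ref{LemPhi} show that $\varphi$ is an isomorphism over a neighborhood of $x$.
\end{proof}

\begin{thm}\label{ThmMain}
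Let $Z$ be a connected correspondence and let $\bfb$ be arbitrary. The scroll $C(Z;\bfb)$ is nonsingular if and only if one of the following holds.
\begin{enumerate}
\item[(a)] There are a nonsingular projective variety $Y$ and nonzero locally free quotients $E_i$ of $V_i\otimes\cO_Y$, of rank one whenever $b_i\geq2$, such that each $\P(E_i)\to\P(V_i)$ is a closed embedding and
$$
Z=\P(E_1)\times_Y\cdots\times_Y\P(E_n).
$$
\item[(b)] We have $n=2$ and $\bfb=(1,1)$, the scheme $Z$ is nonsingular, and both $Z\to Z_1$ and $Z\to Z_2$ are linear bundles.
\end{enumerate}
In case {\rm(a)}, $C(Z;\bfb)$ is the projective bundle $\P(\bigoplus_i\Sym^{b_i}E_i)$ over $Y$, with linearly embedded fibers.
\end{thm}

\begin{proof}
In case (a), every $W_\Lambda\to Z_\Lambda$ is an isomorphism, so $\varphi$ is an isomorphism by Lemma~\ref{LemPhi}. In case (b), $Z_1$ and $Z_2$ are nonsingular because $Z$ is, and Theorem~\ref{ThmLocal} applies at every point.

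Conversely, suppose that $X$ is nonsingular. If $n=1$, then (a) holds with $Y=Z$ and $E_1=\cO_Z(1)$. If $n\geq3$, the map $\varphi$ of Theorem~\ref{ThmSmall} is an isomorphism. Its restriction to $\P(\Sym^{b_i}E_i)=\P(E_i)$ factors through $\P(V_i)$, so $\P(E_i)\to\P(V_i)$ is a closed embedding and (a) holds.

Let $n=2$. By Theorem~\ref{ThmLocal}, the schemes $Z,Z_1,Z_2$ are nonsingular and both projections are linear bundles. If $\bfb=(1,1)$ this is (b). Otherwise we may assume $b_1\geq2$, so that $Z\to Z_2$ is an isomorphism. Take $Y=Z_1$ and $E_1=\cO_{Z_1}(1)$, and write $Z\to Z_1$ as $\P(E_2)\to Y$. The bundle $E_2$ has rank one if $b_2\geq2$, so (a) holds.
\end{proof}

When all $b_i\geq2$ we get $Z\cong Y\cong Z_i$, and recover \cite[Theorem 4.2]{ES}.

\begin{remark}\label{RemComponents}
There is no loss in assuming that $Z$ is a connected correspondence. If $X$ is nonsingular, the fibers of $Z\to Z_i$ are connected by Theorem~\ref{ThmLocal}. So for disconnected $Z$, the scroll is nonsingular if and only if each connected component of $Z$ satisfies (a) or (b), and distinct components have disjoint images in every $\P(V_i)$.

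Now let $I$ be any multigraded ideal of $A=\Sym(\bigoplus V_i)$, and suppose that $\Proj(A/I)^{(\bfb)}$ is nonsingular. Since $A/I$ is integral over $(A/I)^{(\bfb)}$, each connected component is $\Proj(A/P)^{(\bfb)}$ for a minimal prime $P$ of $I$, which is multigraded. This is the scroll of an integral correspondence in the product of those $\P(V_i)$ for which $V_i\not\subseteq P$, and Theorem~\ref{ThmMain} applies to it.
\end{remark}

\section{Local complete intersections}

The motivating examples of \cite{ES}, such as K3 carpets, are singular and often not reduced. We now prove an analogue of \cite[Theorem 4.2]{ES} that includes the carpets. The fact that a Veronese variety contains no line is replaced by the following lemma.

\begin{lemma}\label{LemVeronese}
Let $F$ be a standard graded algebra of positive dimension over a field $K$, and let $b\geq3$. If $F^{(b)}$ is a complete intersection, then $\dim_KF_{bd}\leq2$ for all $d$.
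\end{lemma}

\begin{proof}
We may assume that $K$ is infinite. Since $F^{(b)}$ has positive depth, it does not change when we divide $F$ by its largest ideal of finite length. So we may assume that there is a nonzerodivisor $x\in F_1$. Put $L_d=x^{-d}F_d\subseteq F[x^{-1}]$. Then $K=L_0\subseteq L_1\subseteq\cdots$ and $L_d=(L_1)^d$. We are done if $L_1=K$, so let $y\in L_1\setminus K$.

The ring $G=F^{(b)}/(x^b)$ is a standard graded complete intersection with $G_1=L_b/L_0$ and $G_2=L_{2b}/L_b$. As $yL_{b-1}\subseteq L_b$, the nonzero class of $y$ in $G_1$ annihilates the subspace $L_{b-1}/L_0$ of $G_1$. The ideal of $G$ in $\Sym G_1$ contains no linear form, so two independent quadrics in it are part of a minimal generating set. They form a regular sequence, and cannot have a common linear factor. Hence $\dim L_{b-1}\leq2$. Since $b-1\geq2$, we get $L_1=L_2$, and so $L_d=L_1$ has dimension $2$ for all $d\geq1$.
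\end{proof}

By a \emph{cover of degree at most two} we mean a finite, flat, surjective morphism whose fibers have length at most $2$. We will use Avramov's theorem \cite{Av}: the target of a flat local homomorphism of Noetherian local rings is a complete intersection if and only if the source and the closed fiber are. Schemes of length at most $2$ over a field are local complete intersections.

\begin{prop}\label{PropLci}
Let $x\in X$ have support $\Lambda$ and foot $p$. Suppose that $Z_\Lambda$ is a local complete intersection at $p$, and that $Z$ splits near $p$ into covers of degree at most two. Then $X$ is a local complete intersection at $x$. The converse holds if $b_j\geq3$ for all $j\notin\Lambda$.
\end{prop}

\begin{proof}
Write $D=B^{(\bfb)}$, and let $D^j=\bigoplus_dD_{d\bfe_j}$ for $j\notin\Lambda$.

Suppose that $Z$ splits as stated, and let $\tau_j$ be the $j$-th cover. Then $\pi_{\Lambda*}\cO_Z(\bfd)=\bigotimes_j\tau_{j*}\cO(d_j)$ near $p$. A scheme of length at most two imposes independent conditions on forms of positive degree, so forms generate $\tau_{j*}\cO(d_j)$ when $d_j>0$. When $d_j=0$ they generate a subbundle of rank one. It follows that $D=\bigotimes_SD^j$, and that the graded pieces of $D^j$ are free of ranks $1,1,1,\dots$ or $1,2,2,\dots$. In the first case $D^j=S[z]$. In the second there is a quadratic relation $q$ with a unit coefficient, and $D^j=S[z_0,z_1]/(q)$ by comparison of ranks. Thus $D$ is flat over $S$ and its closed fiber is a complete intersection. This proves the first assertion.

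For the converse, Lemma~\ref{LemGraded} shows that $S$ is a complete intersection and that $D=S[z]/(f)$, with $z$ a minimal set of generators and $f$ a homogeneous regular sequence. Let $m_j$ be the number of variables of degree $\bfe_j$, and $c_j$ the number of members of $f$ whose degree is a multiple of $\bfe_j$. These variables and equations present $D^j$.

Let $\mathfrak p$ be a minimal prime of $S$, with residue field $K$. The sequence $f$ is regular in $S_{\mathfrak p}[z]$, and $\mathfrak pS_{\mathfrak p}$ is nilpotent. By counting dimensions, $f$ is regular in $K[z]$. So $D^j\otimes K$ is a complete intersection. It is the $b_j$-th Veronese subring of a standard graded algebra, and it has positive dimension because $\pi_\Lambda$ is surjective. By Lemma~\ref{LemVeronese} it has dimension one and multiplicity at most two. Therefore $c_j=m_j-1$, and the equations of $D^j$ are linear except for at most one quadric.

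Since $z$ is minimal, the linear equations have their coefficients in the maximal ideal of $S$. The closed fiber $D^j\otimes\Bbbk$ is thus a polynomial ring or a hypersurface, and Lemma~\ref{LemVeronese} applies to it as well. We conclude that $m_j\leq2$ and $\dim D^j\otimes\Bbbk=1$. Hence either $D^j=S[z]$, or $D^j=S[z_0,z_1]/(q)$ for a quadric $q$ with a unit coefficient. In both cases $\Proj D^j\to\Spec S$ is a cover of degree at most two.

Finally, put $t=n-|\Lambda|$, and let $c$ be the number of members of $f$ not counted in any $c_j$. Then $\dim D\otimes K=\sum(m_j-c_j)-c=t-c$. The multigraded $\Proj$ of $D\otimes K$ is nonempty, so this dimension is at least $t$. Thus $c=0$ and $D=\bigotimes_SD^j$, which gives the splitting near $p$.
\end{proof}

\begin{thm}\label{ThmLci}
For any correspondence $Z$ the following conditions are equivalent:
\begin{enumerate}
\item $C(Z;\bfb)$ is a local complete intersection for all $\bfb$.
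\item $C(Z;\bfb)$ is a local complete intersection for some $\bfb$ with all $b_i\geq3$.
\item $Z$ is a local complete intersection, and it splits over each $Z_i$ into covers of degree at most two.
\end{enumerate}
If $n\geq3$, they are also equivalent to:
\begin{enumerate}
\item[(4)] There are a projective local complete intersection $Y$ and covers $Z_i\to Y$ of degree at most two such that $Z=Z_1\times_Y\cdots\times_YZ_n$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf 1) $\Rightarrow$ 2)} is clear, and {\bf 2) $\Rightarrow$ 3)} is Proposition~\ref{PropLci} for $\Lambda=[n]$ and $\Lambda=\{i\}$.

{\bf 3) $\Rightarrow$ 1)} Each $Z_i$ is a local complete intersection by Avramov's theorem. By Proposition~\ref{PropLci}, so is $X$ at all points whose support has one element. These are the fixed points of the torus $\Gm^n$ that scales the summands $\Sym^{b_i}V_i$. The locus where $X$ is not a local complete intersection is closed and invariant and has no fixed point, so it is empty.

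{\bf 3) $\Leftrightarrow$ 4)} Under (3), Proposition~\ref{PropRigid} gives $Y$ and the flat maps $Z_i\to Y$. Their fibers have length at most two by part (2) of that proposition, and $Y$ is a local complete intersection by Avramov's theorem. The converse follows by base change and the same theorem.
\end{proof}

\section{Torus actions}\label{SecTorus}

The torus $\Gm^n/\Gm$ acts on every correspondence scroll, and for connected $Z$ its fixed locus has the $n$ components $\nu_{b_i}(Z_i)$. For $n\geq3$ this alone accounts for the bundle structure in Theorem~\ref{ThmMain}. We call an action \emph{faithful} if no nontrivial subgroup scheme acts trivially.

\begin{thm}\label{ThmTorus}
Let a torus $T$ of dimension $n-1\geq2$ act faithfully on a connected nonsingular projective variety $X$. Then $X^T$ has at least $n$ connected components. If it has exactly $n$, there are an isomorphism $T\cong\Gm^n/\Gm$ and a smooth $T$-invariant morphism from $X$ onto a nonsingular projective variety $Y$, each fiber of which is a projective space $\P(U_1\oplus\cdots\oplus U_n)$, with all $U_i\neq0$, on which $T$ acts by scaling the summands.
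\end{thm}

\begin{proof}
{\bf Step 1: Charts.} By \cite{Su} there is an equivariant nondegenerate embedding $X\subseteq\P(V)$, with $V$ a $T$-module. The convex hull $\Delta$ of the weights of $V$ has dimension $n-1$. Let $\chi_1,\chi_2,\dots$ be its vertices and $V_1,V_2,\dots$ their weight spaces. Let $X_i\subseteq X$ be the open set where some element of $V_i$ is nonzero. The linear projection to $\P(V_i)$ is the limit along a one-parameter subgroup, so it gives a retraction
$$
\rho_i:X_i\longrightarrow Y_i:=X\cap\P(V_i).
$$
Each $Y_i$ is thus a connected component of $X^T$, and there are at least $n$ of them.

Assume that $X^T$ has exactly $n$ components. Then $\Delta$ is a simplex and $X^T=\bigcup Y_i$. The $X_i$ cover $X$, since the complement of their union is closed and invariant and has no fixed point. For $s\in V_i$, the coordinate ring of $\{s\neq0\}$ is graded by the lattice points in the simplicial cone spanned by the $\chi_j-\chi_i$. Its degree zero part is the coordinate ring of $Y_i\cap\{s\neq0\}$. By Lemma~\ref{LemGraded}, $Y_i$ is nonsingular, and locally over $Y_i$ the variety $X_i$ is an affine space with homogeneous coordinates. Their weights are constant along $Y_i$.

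Suppose that $x\in X_i\setminus Y_i$, and that the coordinates that are nonzero at $x$ all have weights on one ray $\ell$. The weights of the homogeneous elements of $V$ that are nonzero at $x$ then lie on $\chi_i+\ell$. The farthest of them belongs to a fixed point in the closure of $Tx$, so it is some $\chi_j$ with $j\neq i$. Hence $\ell$ is spanned by $\chi_j-\chi_i$, and $x\in X_j$.

Applying this to the coordinate axes, we see that the coordinates fall into blocks $z_j$, $j\neq i$. The weights in $z_j$ are positive multiples of the primitive character $\alpha_{ij}$ in the direction of $\chi_j-\chi_i$. By faithfulness these weights generate the character lattice $M$. So the $\alpha_{ij}$, $j\neq i$, form a basis of $M$, and the multiples in each block have greatest common divisor $1$.

For $v\in V_j$, the function $v/s$ involves only the block $z_j$, and it vanishes when $z_j=0$. Together with the observation on rays, this shows that $x\in X_i$ lies in $X_j$ if and only if $z_j(x)\neq0$, and that $\rho_j(x)$ then depends only on $\rho_i(x)$ and $z_j(x)$. For fixed $\rho_i(x)$ we get a morphism from the weighted projective space with coordinates $z_j$ to $Y_j$. It is finite, being given by forms of equal positive degree without common zeros.

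{\bf Step 2: Every weight in $z_j$ equals $\alpha_{ij}$.} If not, after renumbering there is a coordinate on $X_1$ of weight $w\alpha_{12}$ with $w>1$. Let $H\subset T$ be the common kernel of $w\alpha_{12},\alpha_{13},\dots,\alpha_{1n}$. In each chart, $X^H$ is defined by the vanishing of the coordinates whose weights are nontrivial on $H$. In $X_1$ some coordinate of each block survives, so $X^H$ meets $\bigcap X_i$. Therefore some coordinate of each block survives in every chart.

For $p_i\in Y_i$ and $p_j\in Y_j$, write $p_i\sim p_j$ if there is $x\in X_i\cap X_j$ with $\rho_i(x)=p_i$ and $\rho_j(x)=p_j$. Write $p_i\approx p_j$ if $x$ can be chosen in $X^H$. The blocks in a fiber of $\rho_l$ can be chosen independently. So for distinct $i,j,l$,
$$
p_i\sim p_l\ \text{ and }\ p_j\sim p_l\quad\Longrightarrow\quad p_i\sim p_j,
$$
and likewise for $\approx$. The two relations agree on $Y_1\times Y_3$, because $H$ fixes the block $z_3$ of $X_1$.

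Let $p_1\sim p_2$, and choose $p_3\in Y_3$ with $p_3\approx p_2$. Then $p_1\sim p_3$, hence $p_1\approx p_3$, hence $p_1\approx p_2$. Thus the weighted projective space of the block $z_2$ over $p_1$ has the same image in $Y_2$ as the coordinate subspace coming from $X^H$. This subspace is proper, by the statement on greatest common divisors. That contradicts the finiteness in Step 1.

{\bf Step 3: The base.} By Step 2, $X_i$ is the total space of a direct sum of vector bundles $N_{ij}$, $j\neq i$, on $Y_i$, which $T$ scales independently. For nonempty $\Lambda$, let $X_\Lambda^\circ$ be the variety of points that lie in $X_i$ exactly for $i\in\Lambda$. For each $i\in\Lambda$, the quotient $Z_\Lambda=X_\Lambda^\circ/T$ is the fiber product over $Y_i$ of the bundles of lines in the $N_{ij}$, $j\in\Lambda\setminus\{i\}$. The projections $Z_\Lambda\to Z_{\Lambda'}$ for $\Lambda'\subseteq\Lambda$ do not depend on the chart, since they come from the linear projections of $\P(V)$ given by the faces of $\Delta$.

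We claim that $Z=Z_{[n]}\to\prod Y_i$ is a closed embedding. It suffices to check this on the fibers over one $Y_i$. By symmetry it is enough to show that, for $p\in Y_3$, the fiber $F$ of $Z_{13}$ over $p$ embeds in $Y_1$. Let $F'$ be the fiber of $Z_{23}$ over $p$; both $F$ and $F'$ are projective spaces. The three descriptions of $Z_{123}$ give three descriptions of its fiber over $p$:
$$
F\times F'\ =\ F\times_{Y_1}Z_{12}\ =\ F'\times_{Y_2}Z_{12}.
$$
Fix $u\in F'$, with image $q\in Y_2$, and pull back the last equality along $F=F\times\{u\}\to Z_{12}$. We obtain an isomorphism
$$
F\times_{Y_1}F\ \cong\ \Phi\times F
$$
over the second factor, where $\Phi$ is the finite fiber of $F'\to Y_2$ over $q$. The points of $\Phi$ give disjoint graphs of endomorphisms of $F$ in $F\times F$, one of which is the diagonal. Every endomorphism of a projective space has a fixed point, so $\Phi$ has a single point. A nonzero tangent vector to $\Phi$ would give a nowhere vanishing vector field on $F$, so $\Phi$ is reduced. Hence $F\to Y_1$ is a proper monomorphism, that is, a closed embedding.

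Thus $Z\subseteq\prod\P(V_i)$ is a correspondence that splits over each $Z_i=Y_i$. By Proposition~\ref{PropRigid}, $Z=Y_1\times_Y\cdots\times_YY_n$, where the maps $Y_i\to Y$ are faithfully flat and their fibers are isomorphic to projective spaces. These maps are smooth, so $Y$ is nonsingular. The smooth maps $X_i\to Y_i\to Y$ agree on the dense open set $X^\circ_{[n]}$, and they glue to a smooth invariant morphism $X\to Y$.

{\bf Step 4: The fibers.} We have $\alpha_{ji}=-\alpha_{ij}$, and for distinct $i,j,l$ we have $\alpha_{jl}=a\alpha_{il}-c\alpha_{ij}$ with positive integers $a,c$. Each of the pairs $\alpha_{ji},\alpha_{jl}$ and $\alpha_{li},\alpha_{lj}$ extends to a basis of $M$, so $a=c=1$. We may therefore identify $T$ with $\Gm^n/\Gm$ so that $\alpha_{ij}=\bfe_j-\bfe_i$.

Replace $X$ by a fiber over $Y$. Now $Y_i\cong\P(U_i)$ for vector spaces $U_i\neq0$, and $Z=\prod Y_i$. Let $h_i\in\Pic Z$ be the class of $\cO_{\P(U_i)}(1)$. Write the $T$-torsor $X^\circ_{[n]}\to Z$ as $\Spec\bigoplus_{\alpha\in M}L_\alpha$. The line bundle $L_{\alpha_{ij}}$ comes from a relative hyperplane bundle of $Y_i\times Y_j\to Y_i$, so its class is $h_j+c_{ij}h_i$ for an integer $c_{ij}$. Since $\alpha_{ji}=-\alpha_{ij}$, this class is $h_j-h_i$. These classes determine the torsor, which in turn determines each chart:
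$$
X_i=\Spec_{Y_i}\bigoplus_{\alpha\in\sum_{j\neq i}\N\alpha_{ij}}\pi_{i*}L_\alpha .
$$
The space $\P(\bigoplus U_i)$ has the same torsor and the same charts. The isomorphisms between corresponding charts agree on a dense open set, as do their inverses, so they glue to an equivariant isomorphism $X\cong\P(\bigoplus U_i)$.
\end{proof}

\begin{cor}
Let $Z$ be integral and $n\geq3$. If the normalization of $C(Z;\bfb)$ is nonsingular, then it is a smooth family of projective spaces as in Theorem~\ref{ThmTorus}.
\end{cor}

\begin{proof}
The faithful action of $\Gm^n/\Gm$ lifts to the normalization, where the fixed locus is the preimage of $\bigcup\nu_{b_i}(Z_i)$. The normalization of an $\N^{n-1}$-graded domain is again $\N^{n-1}$-graded. By Lemma~\ref{LemChart} with $\Lambda=\{i\}$, the preimage of $\nu_{b_i}(Z_i)$ is therefore a retract of an irreducible open set. So there are exactly $n$ fixed components.
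\end{proof}

\section{Examples}

We close by showing that the numerical hypotheses cannot be weakened, and by applying the criteria to some examples from \cite{ES}.

\begin{example}[Quadric cones]
Let $n\geq3$, let $Z$ be the product of the divisor in Example~\ref{ExQuadric} with $n-2$ points, and let $b_1=b_2=1$. Then $X$ is the cone over a nonsingular quadric $Q$ of dimension $2a\geq4$, and $\Sing X$ is the vertex $\P^{n-3}$. If the conclusion of Theorem~\ref{ThmSmall} held, $\varphi$ would identify $Q$ with $\P(E_1\oplus E_2)$, which is impossible. So the bound $n-4$ is sharp for every $n\geq3$. The quadric $Q$ itself shows that Theorem~\ref{ThmTorus} fails for tori of dimension one.
\end{example}

\begin{example}[A cover of degree four]
Let $Z\subset\P^1\times\P^1$ be the graph of a map of degree $4$ from the second factor to the first. By Theorem~\ref{ThmLocal}, $\Sing X=\nu_{b_1}(\P^1)$ for every $\bfb$. At a point of this curve, $B=S[x,y]/(f)$ for a quartic form $f$ with a unit coefficient. Thus
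$$
B^{(2)}=S[z_0,z_1,z_2]/(z_0z_2-z_1^2,\ q),\qquad\text{where } q(x^2,xy,y^2)=f.
$$
Hence $C(Z;(b_1,2))$ is a local complete intersection for every $b_1$. By Proposition~\ref{PropLci}, $C(Z;(b_1,b_2))$ is not one when $b_2\geq3$. So the bound $3$ in Theorem~\ref{ThmLci} cannot be lowered, even for a single entry of $\bfb$.
\end{example}

\begin{example}[K3 surfaces and Calabi-Yau threefolds]
A divisor $Z$ of type $(2,2)$ in $\P^1\times\P^1$ gives a degenerate K3 surface for each $\bfb$ \cite{EiSc,ES}. By Theorem~\ref{ThmLci}, these surfaces are all local complete intersections if and only if $Z$ contains no fiber of either projection. This includes the K3 carpets, where $Z$ is the double diagonal. In contrast, a divisor of type $(3,2)$ in $\P^2\times\P^1$ has fibers of positive dimension over $\P^1$. By Proposition~\ref{PropLci}, the corresponding Calabi-Yau threefolds of \cite[Example 1.4]{ES} are never local complete intersections when $b_1\geq3$.
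\end{example}

\end{document}
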